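\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,comma,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Restriction}[theorem]{Restriction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wb}{\overline{W}}

\title{A Short Proof of the Optimal Dynamic Contract under Ambiguous Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Hansen's characterization of the optimal dynamic contract when the principal is averse to ambiguity about volatility. The principal's payoff equals the candidate value, plus a relative entropy that nature can drive to zero, minus a loss that the principal can avoid. The value function, the optimal contract, and the worst-case volatility are all read off this identity. No Isaacs equation, first-best bound, or transversality estimate is needed. I also show that the theorem's existence and uniqueness hypothesis always holds.
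\end{abstract}

\section{Introduction}

A principal who finances a project may distrust her model of its volatility. \citet{hansen} studies this concern under repeated moral hazard, letting an adversarial nature rescale volatility at a relative entropy cost. His main result is that the optimal contract keeps the form found by \citet{ds}. The incentive constraint binds, the agent is paid when his continuation value reaches an upper boundary, and the project is liquidated when that value reaches zero. The principal's value function $F$ solves a nonlinear differential equation, and its curvature determines the worst-case volatility.\footnote{This is proposition 4.4 of arXiv:2101.12306. All numbering and comparisons refer to that version.}

The original proof solves a pointwise max-min problem, argues that an unbounded gain process is a supermartingale, and controls the distant future by comparison with the first best. I replace these steps with one identity. If the agent is promised $w$, then
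\[
\text{principal's payoff}=F(w)+\text{entropy}-\text{loss},
\]
where the last two quantities are nonnegative. The entropy measures how far nature is from the candidate worst case, and nature can make it negligible against any contract. The loss is zero under the candidate contract, whatever nature does. Hence the value is $F(w)$, and both candidates are optimal. The identity takes one application of Tonelli's theorem, one line of algebra, and It\^o's formula for a bounded function.

\subsection{Related literature}

The theorem is due to \citet{hansen}, whose proof adapts the verification argument of \citet{ds}. I know of no other proof. \citet{mr} treat ambiguity about the drift in the same environment. \citet{mp} and \citet{sung} study contracting under ambiguous volatility with maxmin preferences.

The ingredients used here are classical, and my contribution is to combine them. Total surplus serves as the value function in \citet{bmpr}. Recentering an entropy penalty at its minimizer is the usual proof of the Gibbs variational formula; see \citet{de}. The penalty itself is a multiple of the integrand of Gantert's specific relative entropy; see \citet{bu}. The treatment of incentives is that of \citet{sannikov} and \citet{ds}. As in \citet{sirbu}, the principal responds to the observed path while nature chooses an adapted process. The appendix also uses Skorokhod's reflection formula, the sampled feedback rules of \citet{ks}, and a submartingale estimate in the spirit of \citet{mz}.

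\subsection{Outline}

Section 2 states the contracting problem. Section 3 derives the identity, states the theorem, and compares the two proofs. Section 4 offers closing comments. The appendix constructs the processes involved and contains the remaining proofs.

\section{Setup}

Fix a Brownian motion $Z$ on a filtered probability space satisfying the usual conditions, and constants $\mu,\sigma,\theta>0$, $\lambda\in(0,1)$, and $\gamma>r>0$. Effort $a_t\in[0,1]$ gives the cumulative cash flow $Y$ a drift $\mu a_t$ and gives the agent a private benefit at rate $\lambda\mu(1-a_t)$. Both parties are risk neutral, with discount rates $r$ for the principal and $\gamma$ for the agent. Liquidation pays the principal $L$. The theorem assumes that high effort is optimal, so only contracts that induce $a\equiv1$ need to be compared.

Nature chooses a positive, progressively measurable process $\nu$, and then
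\[
dY_t=\mu\,dt+\sigma\nu_t\,dZ_t,\qquad Y_0=0.
\]
Its flow penalty is
\[
\xi(\nu)=\frac{\theta}{2}\left(\nu^2-1-\log\nu^2\right),
\]
which is nonnegative and vanishes only at $\nu=1$. Throughout, $\nu$ ranges over processes with $\E\int_0^\infty e^{-rt}\xi(\nu_t)\,dt<\infty$.\footnote{Only the penalty before liquidation matters, since $\nu$ can be reset to 1 afterwards.} This implies $\E\int_0^\infty e^{-rt}\nu_t^2\,dt<\infty$. Call $\nu$ \emph{temporary} if $\log\nu$ is bounded and vanishes after some fixed date.

A contract $\Gamma=(C,\tau)$ specifies cumulative pay and a liquidation time in $[0,\infty]$ as measurable, non-anticipating functionals of $Y$. The process $C$ is nondecreasing, right-continuous, and constant after $\tau$, with $C_{0-}=0$. Integrals starting at 0 include any jump at 0. The principal's payoff is
\[
J(\Gamma,\nu)=\E\left[\int_0^\tau e^{-rt}\big(dY_t-dC_t+\xi(\nu_t)\,dt\big)+e^{-r\tau}L\right]\in[-\infty,\infty).
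\]

\begin{Restriction}\label{feasible}
A contract is feasible for the promised value $w\ge0$ if there is a non-anticipating functional $\phi\ge\lambda$ of $Y$ such that, for every temporary $\nu$ and all $t\ge0$,
\begin{equation}\label{rep}
\E_t\left[\int_0^\tau e^{-\gamma s}\,dC_s\right]=w+\int_0^{t\wedge\tau}e^{-\gamma s}\phi_s\,(dY_s-\mu\,ds).
\end{equation}
\end{Restriction}

This collects Hansen's three constraints. At $t=0$, equation \eqref{rep} is promise keeping. The representation is his restriction 4.2, which says that realized volatility is not contractible. The inequality $\phi\ge\lambda$ is incentive compatibility, as appendix \ref{app:ic} shows. Hansen states the constraints under the benchmark $\nu\equiv1$ and then uses them under nature's distortions. Restriction \ref{feasible} makes that use explicit, and remark \ref{rem} shows that the benchmark alone would not suffice. I require no integrability of $\phi$ beyond the existence of the stochastic integral.

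\begin{problem}\label{prob}
Given $w\ge0$, maximize $\inf_\nu J(\Gamma,\nu)$ over the contracts $\Gamma$ that are feasible for $w$.
\end{problem}

The agent's continuation value is $W_t=\E_t\int_{(t,\infty)}e^{-\gamma(s-t)}\,dC_s$. It is nonnegative and equals zero from $\tau$ onward. Whenever \eqref{rep} holds, up to time $\tau$ we have
\begin{equation}\label{dW}
dW_t=\gamma W_t\,dt-dC_t+\phi_t\sigma\nu_t\,dZ_t,\qquad W_{0-}=w.
\end{equation}

\section{Optimal contract}

Following Hansen, let $F$ be a twice differentiable solution on an interval $[0,\Wb]$ of
\begin{gather}
rF(x)=\mu+\gamma xF'(x)+\frac{\theta}{2}\log\left(1+\frac{\lambda^2\sigma^2}{\theta}F''(x)\right),\label{ode}\\
F(0)=L,\quad F'(\Wb)=-1,\quad F''(\Wb)=0,\quad F''<0\text{ on }[0,\Wb).\label{bc}
\end{gather}
Extend it by $F(x)=F(\Wb)-(x-\Wb)$ for $x>\Wb$, and define
\begin{equation}\label{nu}
S(x)=F(x)+x,\qquad \nu^*(x)=\left(\frac{\theta}{\theta+\lambda^2\sigma^2F''(x)}\right)^{1/2}.
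\end{equation}
Equation \eqref{ode} shows that $F''$ is continuous. So $S$ is $C^2$, concave, and constant on $[\Wb,\infty)$. In particular, $S$ is \emph{bounded and nondecreasing}. In this notation, \eqref{ode} and its extension read
\begin{equation}\label{odeS}
rS(x)=\mu-(\gamma-r)(x\wedge\Wb)+\gamma xS'(x)-\theta\log\nu^*(x),\qquad x\ge0.
\end{equation}
The function $\nu^*\ge1$ equals 1 on $[\Wb,\infty)$ and, by \eqref{odeS}, is $C^1$ on $[0,\Wb]$. It is therefore bounded and Lipschitz.

\subsection{The payoff identity}

Fix any $\Gamma$ and $\nu$ for which \eqref{rep} holds with $\phi\ge\lambda$.

\emph{Step 1: Remove the transfers.} Integrate
$e^{-rs}=e^{-\gamma s}+(\gamma-r)\int_0^se^{-rt}e^{-\gamma(s-t)}\,dt$
against $dC_s$. Tonelli's theorem gives
\[
\E\int_0^\tau e^{-rs}\,dC_s=w+(\gamma-r)\,\E\int_0^\tau e^{-rt}W_t\,dt.
\]
The martingale $\int e^{-rt}\nu_t\,dZ_t$ is bounded in $L^2$, so it contributes nothing to $J$. Writing $\pi(x,\nu)=\mu-(\gamma-r)x+\xi(\nu)$ for the flow of surplus, we get
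\begin{equation}\label{surplus}
J(\Gamma,\nu)+w=\E\left[\int_0^\tau e^{-rt}\pi(W_t,\nu_t)\,dt+e^{-r\tau}L\right].
\end{equation}

\emph{Step 2: Recenter the penalty.} By the definitions of $\xi$ and $\nu^*$,
\begin{equation}\label{gibbs}
\xi(\nu)+\tfrac12\lambda^2\sigma^2\nu^2S''=\xi(\nu/\nu^*)-\theta\log\nu^*.
\end{equation}
Together with \eqref{odeS}, this says that for all $x\ge0$ and $\nu>0$,
\begin{equation}\label{drift}
\pi(x,\nu)+\gamma xS'+\tfrac12\lambda^2\sigma^2\nu^2S''-rS=\xi(\nu/\nu^*)-(\gamma-r)(x-\Wb)^+.
\end{equation}

\emph{Step 3: Apply It\^o's formula.} By \eqref{dW} and \eqref{drift}, for finite $t\le\tau$,
\begin{multline}\label{ito}
e^{-rt}S(W_t)+\int_0^te^{-rs}\pi(W_s,\nu_s)\,ds\\
=S(w)+\int_0^te^{-rs}\xi\!\left(\frac{\nu_s}{\nu^*(W_s)}\right)ds-\int_0^te^{-rs}\,dD_s+N_t.
\end{multline}
Here $N$ is a local martingale starting at zero and, with $C^c$ the continuous part of $C$,
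\begin{align*}
D_t={}&\int_0^t\Big[(\gamma-r)(W_s-\Wb)^++\tfrac12(\phi_s^2-\lambda^2)\sigma^2\nu_s^2\,|S''(W_s)|\Big]ds\\
&+\int_0^tS'(W_s)\,dC^c_s+\sum_{0\le s\le t}\big[S(W_{s-})-S(W_s)\big].
\end{align*}
The process $D$ adds up the losses from paying late, exposing the agent to excess risk, and paying early. It is nondecreasing from $D_{0-}=0$, because $\phi\ge\lambda$, $S'\ge0$, and $W$ only jumps downward.

Take expectations in \eqref{ito} at $\tau\wedge T_k$, where the finite stopping times $T_k\uparrow\infty$ localize $N$, and let $k\to\infty$. The first term converges boundedly to $e^{-r\tau}L$, since $S$ is bounded and $S(0)=L$. Monotone convergence applies to each integral, treating the three terms of $\pi$ separately. Those with a positive sign have finite expectation, since $\xi(\nu/\nu^*)\le\xi(\nu)+\theta\log\max\nu^*$ by \eqref{gibbs}. The limit on the left is \eqref{surplus}, which proves the following lemma.

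\begin{lemma}\label{identity}
If $\Gamma$ and $\nu$ satisfy \eqref{rep} with $\phi\ge\lambda$, then
\begin{equation}\label{key}
J(\Gamma,\nu)=F(w)+\underbrace{\E\int_0^\tau e^{-rt}\xi\!\left(\frac{\nu_t}{\nu^*(W_t)}\right)dt}_{\text{entropy }H(\Gamma,\nu)\ \ge\ 0}-\underbrace{\E\int_0^\tau e^{-rt}\,dD_t}_{\text{loss}\ \ge\ 0}.
\end{equation}
\end{lemma}

\subsection{Characterization of the contract}

Let $\Gamma^*=(C^*,\tau)$ be the contract that uses the sensitivity $\phi=\lambda$, pays $(w-\Wb)^+$ at once, afterwards pays just enough to reflect $W$ at $\Wb$, and liquidates at $\tau=\inf\{t\ge0:W_t=0\}$. Equation \eqref{skor} in the appendix gives it explicitly.

\begin{proposition}[Hansen]\label{main}
Suppose that $L<\mu/r$, that high effort is optimal, and that $F$ solves \eqref{ode}--\eqref{bc}.
\begin{enumerate}[(i)]
\item For $w\in[0,\Wb]$, the value of problem \ref{prob} is $F(w)$. The contract $\Gamma^*$ is optimal and delivers $w$ to the agent. Its worst case is $\nu_t=\nu^*(W_t)$, which is unique almost everywhere before $\tau$. Under this worst case,
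\[
dW_t=\gamma W_t\,dt-dC^*_t+\lambda\sigma\nu^*(W_t)\,dZ_t.
\]
\item For $w>\Wb$, the value is $F(\Wb)-(w-\Wb)$. It is attained by paying $w-\Wb$ at once and continuing with the contract in (i) from $\Wb$.
\end{enumerate}
\end{proposition}

Both parts are read off \eqref{key}. Under $\Gamma^*$ the loss is zero, so the principal gets at least $F(w)$. Against any contract, nature removes the entropy by tracking $\nu^*(W_t)$, so the principal can guarantee at most $F(w)$. Appendix \ref{app:proofs} completes the proof by constructing these two strategies.

Hansen assumes that \eqref{ode}--\eqref{bc} has a unique solution. The next result, which is not needed for proposition \ref{main}, shows that this is automatic.

\begin{proposition}\label{exist}
If $L<\mu/r$, exactly one pair $(F,\Wb)$ satisfies \eqref{ode}--\eqref{bc}.
\end{proposition}

\begin{remark}\label{rem}
If the constraints were imposed only for $\nu\equiv1$, volatility would in effect be contractible and the theorem would fail. Take $0<w<\Wb$. Follow $\Gamma^*$, but if the quadratic variation of $Y$ departs from $\sigma^2t$ before liquidation, stop paying and never liquidate. This contract agrees with $\Gamma^*$ under the benchmark. After a departure it gives the principal at least $\mu/r$, whereas $\Gamma^*$ under the benchmark gives at most $\mu/r$. It therefore guarantees $J(\Gamma^*,1)=F(w)+H(\Gamma^*,1)>F(w)$.
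\end{remark}

\subsection{Comparison with the original proof}

Both proofs apply It\^o's formula to a solution of \eqref{ode}. Four other parts of the original argument are no longer needed.

\begin{enumerate}[(i)]
\item \emph{The Isaacs equation.} The original minimizes over $\nu$ for each $\phi$ and then maximizes over $\phi$. Nature's reply depends on $\phi$, and no minimizer exists when $\theta+\phi^2\sigma^2F''\le0$. Here nature tracks the same bounded function $\nu^*$ against every contract, and \eqref{gibbs} replaces the optimization.
\item \emph{The supermartingale property.} The original gain process contains $-C$ and $F(W)$, so it is not bounded below. A nonpositive drift makes it only a local supermartingale, and a further integrability argument is required. Here the only limits are bounded or monotone.
\item \emph{The tail estimate.} The original splits the payoff at a finite date and bounds the remainder by the first-best value. Since $S$ is bounded, the first-best problem plays no role here.
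\item \emph{Separate arguments for the two bounds.} The original derives the upper bound and leaves implicit that $\Gamma^*$ secures $F(w)$ against every $\nu$. Since \eqref{key} is an equality, it yields both bounds and the uniqueness of the worst case, for all $w\ge0$ at once.
\end{enumerate}

The two lemmas in the appendix supply processes whose existence the original takes for granted.

\section{Conclusion}

Hansen's theorem rests on two facts. Total surplus is bounded, and the entropy penalty plus the cost of the agent's risk is again an entropy penalty, centered at the worst case. Together they give the exact formula \eqref{key}, which identifies the solution and measures the cost of departing from it. Like the original theorem, the analysis covers only the case in which high effort is optimal.

\appendix

\section{Derivations for section 2}\label{app:ic}

For completeness, here is the standard argument that incentive compatibility is equivalent to $\phi\ge\lambda$. Fix a temporary $\nu$ and assume \eqref{rep}. Effort $a$ changes the drift of $Y$ to $\mu a$ through a Girsanov change of measure, which is equivalent on each bounded horizon. If the agent follows $a$ until $t\le\tau$ and works afterwards, his conditional payoff is
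\[
U_t=\int_0^te^{-\gamma s}\big(dC_s+\lambda\mu(1-a_s)\,ds\big)+e^{-\gamma t}W_t\ \ge0.
\]
By \eqref{rep}, $U_0=w$ and
\[
e^{\gamma t}\,dU_t=\mu(1-a_t)(\lambda-\phi_t)\,dt+\phi_t\,(dY_t-\mu a_t\,dt).
\]
If $\phi\ge\lambda$, then $U$ is a nonnegative local supermartingale under the new measure, so no deviation yields more than $w$. If $\phi<\lambda$ on a non-null set before $\tau$, then shirking exactly on that set, up to a sufficiently large localizing time, yields more than $w$.

\section{Proofs for section 3}\label{app:proofs}

Define $\Gamma^*$ path by path from Skorokhod's formula:
\begin{equation}\label{skor}
\begin{gathered}
X_t=w+\lambda\int_0^te^{-\gamma s}(dY_s-\mu\,ds),\qquad K_t=\max_{s\le t}\,(X_s-e^{-\gamma s}\Wb)^+,\\
W^*_t=e^{\gamma t}(X_t-K_t),\qquad \tau=\inf\{t:W^*_t=0\},\qquad C^*_t=\int_0^{t\wedge\tau}e^{\gamma s}\,dK_s.
\end{gathered}
\end{equation}
The first integral is defined by integration by parts, and $K_{0-}=0$. Then $W^*\le\Wb$. Apart from its initial jump $(w-\Wb)^+$, the process $C^*$ is continuous and increases only when $W^*=\Wb$.

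\begin{lemma}\label{candidate}
For every $\nu$, the contract $\Gamma^*$ satisfies \eqref{rep} with $\phi=\lambda$, and $W=W^*$ up to $\tau$. Moreover, there is a process $\nu$ with $\nu_t=\nu^*(W_t)$ up to $\tau$.
\end{lemma}

\subsection*{Proof of lemma \ref{candidate}}

The martingale $X$ is bounded in $L^2$. We have $X_\tau=K_\tau=\int_0^\tau e^{-\gamma s}\,dC^*_s$, including on $\{\tau=\infty\}$, where $0\le W^*\le\Wb$. Taking conditional expectations gives \eqref{rep}, and hence $e^{-\gamma t}W_t=X_t-K_t$ for $t\le\tau$.

For the last claim, set $\nu^*(x)=\nu^*(0)$ for $x<0$ and consider
\[
dX_t=\lambda\sigma e^{-\gamma t}\,\nu^*\big(e^{\gamma t}(X_t-K_t)\big)\,dZ_t,\qquad X_0=w.
\]
The coefficient is a bounded, non-anticipating functional of $X$, Lipschitz in the supremum norm uniformly in $t$. Every such equation has a strong solution, by It\^o's existence theorem \citep[theorem IX.2.1]{ry}. Take $\nu_t=\nu^*(e^{\gamma t}(X_t-K_t))$. \qed

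\bigskip

For an arbitrary contract, $W$ need not depend continuously on $Y$, so this existence theorem does not apply. It is enough for nature to observe $W$ on a grid.

\begin{lemma}\label{track}
For every feasible $\Gamma$ there are temporary processes $\nu^n$ such that $H(\Gamma,\nu^n)\to0$.
\end{lemma}

\subsection*{Proof of lemma \ref{track}}

Write $[t]=\lfloor nt\rfloor/n$. By \eqref{rep}, $W_t$ depends only on the values of a temporary $\nu$ before $t$. So a finite recursion defines $\nu^n_t=\nu^*(W_{[t]})$ for $t<n$, with $\nu^n_t=1$ for $t\ge n$.

Under $\nu^n$ the process $e^{-\gamma t}W_t$ is a supermartingale. Hence $V_t=\Wb-e^{-\gamma t}(W_t\wedge\Wb)$ is a submartingale with values in $[0,\Wb]$, and
\[
\E(V_t-V_{[t]})^2\le\E V_t^2-\E V_{[t]}^2\le\E V_{[t]+1/n}^2-\E V_{[t]}^2.
\]
The right side telescopes, so $\int_0^\infty\E(V_t-V_{[t]})^2\,dt\le\Wb^2/n$.

Now $\nu^*(W_t)=\nu^*(e^{\gamma t}(\Wb-V_t))$ is a fixed function of $(t,V_t)$, uniformly continuous on each $[0,T]\times[0,\Wb]$. Thus $\nu^n_t/\nu^*(W_t)\to1$ in measure on each $[0,T]\times\Omega$. These ratios are uniformly bounded and bounded away from zero, so $H(\Gamma,\nu^n)\to0$ by dominated convergence. \qed

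\subsection*{Proof of proposition \ref{main}}

Let $w\ge0$. By lemmas \ref{identity} and \ref{track}, every feasible contract has $\inf_\nu J(\Gamma,\nu)\le F(w)$.

By lemma \ref{candidate}, $\Gamma^*$ is feasible and delivers $w$. Under $\Gamma^*$ we have $W\le\Wb$ and $\phi=\lambda$, and all payments are made in the region $[\Wb,\infty)$, where $S$ is constant. So $D=0$, and lemma \ref{identity} gives
\[
J(\Gamma^*,\nu)=F(w)+H(\Gamma^*,\nu)\ge F(w)\qquad\text{for every }\nu.
\]
Equality holds exactly when $\nu_t=\nu^*(W_t)$ almost everywhere before $\tau$, and lemma \ref{candidate} provides such a process. The law of motion is \eqref{dW}. This proves (i) for $w\le\Wb$ and (ii) for $w>\Wb$. \qed

\subsection*{Proof of proposition \ref{exist}}

I use a shooting argument. Write \eqref{ode} as $F''=\kappa(e^{2q/\theta}-1)$, where $\kappa=\theta/(\lambda\sigma)^2$ and $q=rF-\mu-\gamma xF'$. At any zero of $q$ we have $F''=0$ and $q'=-(\gamma-r)F'$.

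For $b>0$, solve backward from $F(b)=(\mu-\gamma b)/r$ and $F'(b)=-1$. Then $q(b)=0<q'(b)$, so $q<0$ just to the left of $b$. As long as $q<0$ on $(x,b)$, with $x\ge0$, concavity gives
\begin{equation}\label{tangent}
rF(x)\le r\big(F(b)+b-x\big)\le\mu-(\gamma-r)b<\mu.
\end{equation}
If such an $x$ were a zero of $q$, then $q'(x)\le0$, so $F'(x)\ge0$ and $rF(x)=\mu+\gamma xF'(x)\ge\mu$. This contradicts \eqref{tangent}. Hence $-\kappa<F''<0$ to the left of $b$, and the solution extends to $[0,b]$.

The value $F(0)$ is continuous in $b$. It tends to $\mu/r$ as $b\to0$ because $|F''|\le\kappa$, and to $-\infty$ as $b\to\infty$ by \eqref{tangent}. So $F(0)=L$ for some $b=\Wb$.

Finally, the proof of proposition \ref{main} shows that any solution, extended linearly, is the value function of problem \ref{prob}. This determines $F$, and $\Wb$ is the first point at which $F'=-1$. \qed

\end{document}
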